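\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathscr{P}}
\newcommand{\CQ}{\mathscr{Q}}
\newcommand{\s}{\sigma}
\newcommand{\ox}{\otimes}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\PSD}{\mathrm{PSD}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

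\begin{document}

\title{Positive cones and gauges via the trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Astier and Unger on the gauge
attached to a positive cone, based on a closed formula for that gauge. The proof
covers every case in which their gauge is defined. An example shows that,
contrary to their statement, some positive cones have no such gauge.
\end{abstract}

\maketitle

\section{Introduction}

An ordering $P$ on a field $F$ produces valuations: the convex hull of a subfield
$k$ is the ring of a valuation $v_{k,P}$, see \cite{Lam, Prestel}. For algebras
with involution, the role of valuations is played by the gauges of Tignol and
Wadsworth \cite{TW10, TW11}, and that of orderings by the positive cones of
Astier and Unger \cite{AU20}.

The main theorem of \cite{AU} joins the two notions. Let $\CP$ be a positive cone
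containing $1$ on a central simple algebra with involution $(A,\s)$. By
\cite[Prop.~5.15, Thm.~5.16]{AU}, the elements of $A$ that are bounded over $k$
form the ring of a tame $\s$-special gauge $w_{k,\CP}$, and no other
$v_{k,P}$-gauge is $\s$-invariant. The proof given there, the only one we know
of, extends $\CP$ to a real closure and builds a gauge on real, complex or
quaternionic matrices. It then returns to $A$ by means of
\cite[Thm.~6.1]{TW11}. That theorem supplies both existence and uniqueness, and
rests on Henselization and an induction on the rank of the valuation.

We show that
\[
  w_{k,\CP}(a)=\tfrac12\, v_{k,P}\bigl(\Tr(\s(a)a)\bigr),
\]
and obtain the whole theorem from this formula by linear algebra over $F$
(Theorem~\ref{main}). Uniqueness comes from two short lemmas on norms
(Section~\ref{sec:gauges}). The rest comes from two inequalities for the trace
form and an averaging operator (Section~\ref{sec:cones}). The proof uses no
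result from \cite{AU20, AU, TW10, TW11}.

One hypothesis needs care. The definition of $w_{k,\CP}$ in \cite{AU} makes sense
exactly when $\s$ is positive at $P$, and this is the generality of
Theorem~\ref{main}. In \cite[Rem.~4.11]{AU} positivity is deduced from $1\in\CP$
by quoting \cite[Cor.~7.7]{AU20}; with the same quotation our statement would be
theirs. We confirm the deduction for involutions of the first kind and for
algebras of index at most $2$ (Proposition~\ref{auto}). It is false in general,
however, and \emph{so is the theorem if only $1\in\CP$ is assumed}: in
Example~\ref{counter} there is no $\s$-special $v_{k,P}$-gauge at all. We finish
by using the formula to derive the compatibility results
(Section~\ref{sec:comp}) and the lifting results (Section~\ref{sec:BK}) of
\cite{AU}, with the corrections they require.

Several ingredients are old. Norms of the form $\frac12 v\circ q$, with $q$ a
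quadratic form, go back to Springer \cite{Springer}. The formula above occurs for
$F(\sqrt{-1})$ and $(-1,-1)_F$ in \cite[Lemma~5.5]{AU}, and \cite[\S8]{AU} uses
the trace form to study liftings. Our two inequalities are the familiar ones for
the Hilbert--Schmidt norm, and the averaging operator is the classical Casimir
operator of a separable algebra, cf.\ \cite{Higman}. Other debts are recorded
where they occur.

\section{Notation}

Throughout, $F$ is a formally real field, $A$ is a semisimple $F$-algebra of
finite dimension $d\ge1$ with centre $Z(A)$, and $\s$ is an $F$-linear involution
on $A$ with set of fixed points $\Sym(A,\s)$. We call $(A,\s)$ \emph{central} if
$Z(A)\cap\Sym(A,\s)=F$. In that case either $Z(A)=F$ ($\s$ is of the \emph{first
kind}), or $Z(A)=F\oplus F\delta$ with $\s(\delta)=-\delta$ and
$\delta^2\in F^\times$. The setting of \cite[Thm.~5.16]{AU} is that $A$ is simple
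and $(A,\s)$ is central.

Let $P$ be an ordering on $F$, with $0\in P$ and real closure $F_P$. For a
subfield $k$ of $F$, the valuation $v_{k,P}$ is given by: $v_{k,P}(\lambda)\ge0$
if $|\lambda|\le_P m$ for some $m\in k$, and $v_{k,P}(\lambda)>0$ if
$|\lambda|\le_P m$ for all positive $m\in k$. It is \emph{compatible} with $P$,
i.e.,
\[
  0\le_P\lambda\le_P\mu\ \Longrightarrow\ v(\lambda)\ge v(\mu).
\]
A compatible valuation $v$ satisfies $v(\lambda+\mu)=\min\{v(\lambda),v(\mu)\}$
for $\lambda,\mu\in P$. In particular $v(d)=0$.

Let $\Tr(a)\in F$ be the trace of the map $L_a:A\to A$, $x\mapsto ax$. Then
$\Tr(1)=d$ and $\Tr(ab)=\Tr(ba)$. Also $\Tr\circ\s=\Tr$, because $\s L_a\s$ is
right multiplication by $\s(a)$, and left and right multiplications have the same
trace on a semisimple $F$-algebra. Therefore
\[
  T(x,y):=\Tr(\s(x)y)
\]
is a symmetric bilinear form, and $q(x):=T(x,x)$ satisfies $q\circ\s=q$. We say
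that $\s$ is \emph{positive at $P$} if $q$ is positive definite at $P$. In the
setting of \cite{AU}, $q(x)$ is a fixed positive integer times $\Trd_A(\s(x)x)$,
so this agrees with the definition used there.

\section{Gauges}\label{sec:gauges}

Let $v$ be a valuation on $F$, with ring $R_v$, residue field $F_v$ and value
group $\Gamma_v$. Let $\Gamma\supseteq\Gamma_v$ be a divisible totally ordered
abelian group. The following terminology is from \cite{TW10, TW11}.

\begin{defi}
A map $w:A\to\Gamma\cup\{\infty\}$ is a \emph{$v$-norm} if $A$ has an $F$-basis
$e_1,\dots,e_d$, called a \emph{splitting basis}, with $w(e_i)\in\Gamma$ and
\begin{equation}\label{eq:split}
  w\Bigl(\sum_i\lambda_ie_i\Bigr)=\min_i\{v(\lambda_i)+w(e_i)\}
  \qquad(\lambda_i\in F).
\end{equation}
It is \emph{surmultiplicative} if $w(1)=0$ and $w(ab)\ge w(a)+w(b)$ for all
$a,b$. One then has the graded ring
\[
  \gr_w(A):=\bigoplus_{\gamma\in\Gamma}A_\gamma,\qquad
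  A_\gamma:=\{a\mid w(a)\ge\gamma\}/\{a\mid w(a)>\gamma\},
\]
and $w$ is a \emph{$v$-gauge} if this ring has no nonzero nilpotent homogeneous
two-sided ideal. A gauge is \emph{$\s$-invariant} if $w\circ\s=w$, and
\emph{$\s$-special} if $w(\s(a)a)=2w(a)$ for all $a$. It is \emph{tame} if
$Z(\gr_w(A))$ equals $\gr_w(Z(A))$ and is separable over $\gr_v(F)$.
\end{defi}

Note that \eqref{eq:split} implies the axioms of a value function: $w(a)=\infty$
only for $a=0$, $w(a+b)\ge\min\{w(a),w(b)\}$, and $w(\lambda a)=v(\lambda)+w(a)$.
For $a\ne0$ we write $\wt a$ for the class of $a$ in $A_{w(a)}$. We put
$R_w:=\{a\mid w(a)\ge0\}$, $I_w:=\{a\mid w(a)>0\}$ and
$\Gamma_w:=w(A\setminus\{0\})$.

\begin{lemma}\label{trace}
If $g$ is a surmultiplicative $v$-norm, then $v(\Tr(a))\ge g(a)$ for all
$a\in A$.
\end{lemma}

\begin{proof}
Write $ae_i=\sum_j\lambda_{ji}e_j$ in a splitting basis for $g$. Then
$v(\lambda_{ii})+g(e_i)\ge g(ae_i)\ge g(a)+g(e_i)$, and
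$\Tr(a)=\sum_i\lambda_{ii}$.
\end{proof}

Ferreira and Wadsworth showed that comparable gauges are equal \cite[\S2]{FW}.
This can be read off from the definition:

\begin{lemma}\label{compare}
Let $g$ be a $v$-gauge and $w$ a surmultiplicative $v$-norm on $A$. If $g\le w$,
then $g=w$.
\end{lemma}

\begin{proof}
In a splitting basis for $w$, choose an element $e$ for which
$\gamma:=w(e)-g(e)$ is largest. Then $g\ge w-\gamma$ on $A$ by \eqref{eq:split},
so for all $a\in A$,
\[
  g(eae)\ge w(eae)-\gamma\ge 2w(e)+w(a)-\gamma\ge 2g(e)+g(a)+\gamma.
\]
If $\gamma>0$, this says that $\wt e\,\gr_g(A)\,\wt e=0$. Then $\wt e$ generates
a nonzero homogeneous ideal of square zero in $\gr_g(A)$, which is impossible.
Hence $\gamma=0$ and $g=w$.
\end{proof}

\section{Positive cones}\label{sec:cones}

\begin{defi}[{\cite[Def.~4.1]{AU}}]
A \emph{prepositive cone} on $(A,\s)$ over $P$ is a set $\CP\subseteq\Sym(A,\s)$
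with
\begin{enumerate}[(P1)]
\item $0\in\CP$;
\item $\CP+\CP\subseteq\CP$;
\item $\s(a)\CP a\subseteq\CP$ for all $a\in A$;
\item $\{\lambda\in F\mid\lambda\CP\subseteq\CP\}=P$;
\item $\CP\cap-\CP=\{0\}$.
\end{enumerate}
The maximal prepositive cones are the \emph{positive cones}. We write
$a\le_\CP b$ for $b-a\in\CP$.
\end{defi}

If $1\in\CP$, then $\CP\cap F=P$ by (P4) and (P5).

For the rest of this section, assume that $\s$ is positive at $P$. For every
$T$-orthogonal basis $e_1,\dots,e_d$ of $A$, summing the diagonal entries of
$L_a$ gives
\begin{equation}\label{eq:tr}
  \Tr(a)=\sum_i T(e_i,ae_i)/q(e_i).
\end{equation}

\begin{lemma}\label{ineq}
For all $a,b\in A$:
\begin{enumerate}[$(1)$]
\item $q(ab)\le_P q(a)q(b)$;
\item $q(a)^2\le_P d\,q(\s(a)a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $b\neq 0$ and take $e_1=b$. By \eqref{eq:tr} for $\s(a)a$, we
have $q(a)=\sum_i q(ae_i)/q(e_i)\ge_P q(ab)/q(b)$.

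(2) This is the Cauchy--Schwarz inequality for $1$ and $\s(a)a$.
\end{proof}

Fix an orthogonal basis, and define
\[
  e_i^*:=\s(e_i)/q(e_i),\qquad \Phi(a):=\sum_i e_i^*ae_i.
\]

\begin{lemma}\label{casimir}
$\Phi(A)\subseteq Z(A)$. If $(A,\s)$ is central, then $\Phi(a)=\Tr(a)/d$ for all
$a\in\Sym(A,\s)$, and in particular $\Phi(1)=1$.
\end{lemma}

\begin{proof}
The bases $(e_i)$ and $(e_i^*)$ are dual for the form $\Tr(xy)$. So for $b\in A$
and $\lambda_{ij}:=\Tr(e_j^*e_ib)=\Tr(be_j^*e_i)$, we have
$e_ib=\sum_j\lambda_{ij}e_j$ and $be_j^*=\sum_i\lambda_{ij}e_i^*$. Hence
\[
  \Phi(a)b=\sum_{i,j}\lambda_{ij}e_i^*ae_j=b\Phi(a).
\]
If $a$ is symmetric then so is $\Phi(a)$, which therefore lies in $F$ in the
central case. Finally, $\Tr(\Phi(a))=\Tr(a)$ by \eqref{eq:tr}.
\end{proof}

\begin{prop}\label{cone}
The set
\[
  \PSD_P:=\{a\in\Sym(A,\s)\mid T(x,ax)\in P\text{ for all }x\in A\}
\]
is a prepositive cone over $P$ containing $1$. If $(A,\s)$ is central, it is the
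unique positive cone over $P$ containing $1$.
\end{prop}

\begin{proof}
Clearly $1\in\PSD_P$ and (P1)--(P4) hold. If $\pm a\in\PSD_P$, the symmetric form
$T(x,ay)$ vanishes by polarization, so $q(a)=T(a,a\cdot1)=0$ and $a=0$.

Let $(A,\s)$ be central and let $\CP$ be any prepositive cone over $P$ containing
$1$. By (P2)--(P4), $\Phi(\CP)\subseteq\CP$. So for $a\in\CP$ and $x\in A$,
\[
  T(x,ax)=d\,\Phi(\s(x)ax)\in\CP\cap F=P,
\]
that is, $\CP\subseteq\PSD_P$. The result follows, since a prepositive cone
containing $\PSD_P$ contains $P$ and is therefore over $P$.
\end{proof}

\section{Gauges from positive cones}\label{sec:main}

For a positive cone $\CP$ over $P$ and a subfield $k$ of $F$, consider the sets
below, which \cite[\S5]{AU} adapts from Holland \cite{Holland}:
\begin{align*}
  R_{k,\CP}&:=\{a\in A\mid \s(a)a\le_\CP m\text{ for some }m\in k\cap P\},\\
  I_{k,\CP}&:=\{a\in A\mid \s(a)a\le_\CP m\text{ for all }m\in k^\times\cap P\}.
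\end{align*}

\begin{thm}\label{main}
Let $(A,\s)$ be central, with $\s$ positive at $P$, and let $\CP$ be a positive
cone over $P$ containing $1$. Let $k$ be a subfield of $F$ and $v=v_{k,P}$.
Define
\[
  w(a):=\tfrac12\,v(q(a)).
\]
Then:
\begin{enumerate}[$(1)$]
\item $w$ is a $\s$-special $v$-gauge on $A$;
\item $R_w=R_{k,\CP}$ and $I_w=I_{k,\CP}$;
\item $w$ is the only $\s$-invariant $v$-gauge on $A$;
\item $w$ is tame.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For an orthogonal basis, $q(\sum_i\lambda_ie_i)=\sum_i\lambda_i^2q(e_i)$ is a
sum of elements of $P$. This gives \eqref{eq:split}, so $w$ is a $v$-norm. We
have $w(1)=\frac12v(d)=0$ and $w\circ\s=w$. Applying $v$ to Lemma~\ref{ineq}
yields
\[
  w(ab)\ge w(a)+w(b)\qquad\text{and}\qquad w(\s(a)a)\le 2w(a).
\]
Hence $w$ is surmultiplicative and $w(\s(a)a)=2w(a)$. We conclude as in
\cite[Prop.~1.1]{TW11}. A nonzero homogeneous ideal contains some $\wt a$, and
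then also $\wt b=\wt{\s(a)}\,\wt a$, where $b=\s(a)a$. Since $b$ is symmetric,
$w(b^{2^r})=2^rw(b)$ for all $r$, so $\wt b$ is not nilpotent.

(2) By Proposition~\ref{cone}, $\s(a)a\le_\CP m$ means that
$q(ax)\le_P m\,q(x)$ for all $x$. Using Lemma~\ref{ineq}(1), and then taking
$x=1$, we get
\[
  q(a)\le_P m\ \Longrightarrow\ \s(a)a\le_\CP m\ \Longrightarrow\ q(a)\le_P dm.
\]
Since $d\in k$, both equalities follow from the definition of $v_{k,P}$.

(3) Let $g$ be a $\s$-invariant $v$-gauge. By Lemma~\ref{trace},
\[
  2w(a)=v\bigl(\Tr(\s(a)a)\bigr)\ge g(\s(a)a)\ge 2g(a).
\]
So $g=w$ by Lemma~\ref{compare}.

(4) The centre of $\gr_w(A)$ is spanned by homogeneous elements and contains
$\gr_w(Z(A))$. If $\wt a$ is central, then $w(ae_i-e_ia)>w(a)+w(e_i)$ for all
$i$. Since $\Phi(1)=1$ and $w(e_i^*)=-w(e_i)$, the element
\[
  \Phi(a)-a=\sum_i e_i^*(ae_i-e_ia)
\]
has value greater than $w(a)$. Thus $\wt a=\wt{\Phi(a)}\in\gr_w(Z(A))$.
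Separability is trivial if $Z(A)=F$. Otherwise $1,\delta$ is an orthogonal, hence
splitting, basis of $Z(A)$, and
$\gr_w(Z(A))\cong\gr_v(F)[X]/(X^2-\wt{\delta^2})$. This is separable because $2$
and $\wt{\delta^2}$ are units of $\gr_v(F)$.
\end{proof}

\begin{remark}\label{same}
The map $w$ is the map $w_{k,\CP}$ of \cite[\S5.2]{AU}. The latter is defined
through an isomorphism from $(A\ox_FF_P,\s\ox\mathrm{id})$ to $M_n(D)$ with
conjugate transposition, where $D$ is $F_P$, $F_P(\sqrt{-1})$ or $(-1,-1)_{F_P}$.
If $a\ox1$ corresponds to $(a_{ij})$, then
$w_{k,\CP}(a):=\min_{i,j}\frac12v'(\overline{a_{ij}}a_{ij})$, where $v'$ is the
valuation given by the convex hull of $k$ in $F_P$. But then
\[
  q(a)=n\,[D:F_P]\sum_{i,j}\overline{a_{ij}}a_{ij}.
\]
So such an isomorphism can exist only if $\s$ is positive at $P$, and
$w_{k,\CP}=w$ whenever it does.
\end{remark}

\subsection{The positivity hypothesis}

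The proof of the theorem is complete. We now examine whether positivity follows
from $1\in\CP$. Let
\[
  \Sigma_P(A,\s):=\Bigl\{\sum_i p_i\s(x_i)x_i\Bigm| p_i\in P,\ x_i\in A\Bigr\}.
\]
This set lies in every prepositive cone over $P$ that contains $1$.

\begin{prop}\label{auto}
Let $A$ be simple and $(A,\s)$ central. Assume that $\s$ is of the first kind, or
that $A$ has index at most $2$. If some prepositive cone over $P$ contains $1$,
then $\s$ is positive at $P$.
\end{prop}

\begin{proof}
We use only that $-1\notin\Sigma:=\Sigma_P(A,\s)$. This property passes to
$M_r(A)$ with the involution $(a_{ij})\mapsto(\s(a_{ji}))$, as one sees on a
diagonal entry. Positivity passes back to $A$, as one sees on scalar matrices. So
we may replace $A$ by any $M_r(A)$.

The algebra $A$ is Brauer equivalent to $B\ox_FZ(A)$, where $B$ is a tensor
product of quaternion $F$-algebras. For the first kind this is Merkurjev's
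theorem that quaternion algebras generate the $2$-torsion of the Brauer group
\cite{Merkurjev}. In the other case it is Albert's theorem that a quaternion
algebra with an involution of the second kind is defined over $F$
\cite[(2.22), (3.1)]{BOI}. We may thus assume $A=M_n(F)\ox_FB\ox_FZ(A)$. Each
factor has an involution that is positive at $P$:
\begin{itemize}
\item on $M_n(F)$, transposition;
\item on $(a,b)_F$, the involution $i\mapsto\sgn(a)i$, $j\mapsto\sgn(b)j$;
\item on $Z(A)$, the restriction of $\s$, since $\s(\delta)\delta\in\Sigma\cap F=P$
  if $Z(A)\neq F$.
\end{itemize}
Their tensor product $\tau$ is positive at $P$. By the Skolem--Noether theorem,
$\tau(x)=u\s(x)u^{-1}$ for some $u\in A^\times$.

Form $T_\tau$, $q_\tau$ and $\Phi_\tau$ from $\tau$, using an orthogonal basis
with $e_1=1$. The map
\[
  \Psi(b):=\sum_i\s(e_i)be_i/q_\tau(e_i)=u^{-1}\Phi_\tau(ub)
\]
preserves $\Sigma$. The element $c:=\Psi(1)$ lies in $d^{-1}+\Sigma$, so
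$-c\notin\Sigma$, and in particular $c\ne0$. As $uc=\Phi_\tau(u)$ is central and
nonzero, we may rescale $u$ so that $u=c^{-1}$. Then $\s(u)=u$, so $ub$ is
$\tau$-symmetric for each $b\in\Sigma$, and Lemma~\ref{casimir} gives
$\Tr(ub)\,c=d\,\Psi(b)\in\Sigma$. Hence $\Tr(ub)\in P$.

Taking $b=\s(x)x$, we find $T_\tau(x,ux)\in P$ for all $x$. So the invertible map
$L_u$ is self-adjoint and positive definite for $T_\tau$, and $u=s^2$ for some
$s\in F_P[u]\subseteq A\ox_FF_P$. For $x\ne0$ we obtain
\[
  q(x)=\Tr(s^{-2}\tau(x)s^2x)=q_\tau(sxs^{-1})>0.\qedhere
\]
\end{proof}

The next example shows that neither this proposition nor Theorem~\ref{main}
extends to all positive cones containing $1$. The algebra with involution is a
completion of the one used by Cimpri\v c \cite{Cimpric}, who showed by a leading
term argument that it is formally real although its trace form is not positive
semidefinite. The cone is a Baer ordering. For Baer orderings with badly behaved
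rings of bounded elements, see also \cite{MW}.

\begin{ex}\label{counter}
Let $\omega\in\C$ be a primitive cube root of $1$. On $\C(x)$, let $\rho$ be the
$\C$-automorphism $x\mapsto\omega x$, and let $f\mapsto\bar f$ be conjugation of
the coefficients. Then $\overline{\rho(f)}=\rho^{-1}(\bar f)$. Let $A$ be the
division ring of Laurent series $\sum_n f_ny^n$ over $\C(x)$, with $yf=\rho(f)y$.
It has degree $3$ over its centre $\C(x^3)(\!(y^3)\!)$. The formula
\[
  \s\Bigl(\sum_n f_ny^n\Bigr):=\sum_n y^n\bar f_n
\]
defines an involution, and $(A,\s)$ is central over $F:=\R(x^3)(\!(y^3)\!)$.
Since $q(x)=\Tr(x^2)=0$, the involution $\s$ is positive at no ordering.

\emph{The cone.} For $a\neq0$ with lowest term $fy^n$, let $\ell(a):=\rho^n(f)$.
If $a$ is symmetric, then $f=\rho^n(\bar f)$, so
$\overline{\ell(a)}=\rho^{-2n}(f)=\ell(a)$ and $\ell(a)\in\R(x)$. Given an
ordering on $\R(x)$, set
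\[
  \CP:=\{0\}\cup\{a\in\Sym(A,\s)\setminus\{0\}\mid\ell(a)>0\}.
\]
Clearly $1\in\CP$, the axioms (P1), (P2), (P5) hold, and $P:=\CP\cap F$ is an
ordering on $F$. Axiom (P4) holds because $\ell(\lambda a)=\ell(\lambda)\ell(a)$
for $\lambda\in F^\times$. If $b$ has lowest term $gy^m$, then $\s(b)ab$ has
lowest term $\rho^m\bigl(\bar gf\rho^n(g)\bigr)y^{n+2m}$. As $\rho^3=\mathrm{id}$,
\[
  \ell(\s(b)ab)=\bar hh\,\ell(a),\qquad\text{where }h=\rho^{-n}(g).
\]
Since $\bar hh$ is a nonzero sum of two squares in $\R(x)$, (P3) holds. Finally
$\CP\cup-\CP=\Sym(A,\s)$, so $\CP$ is a positive cone over $P$.

\emph{There is no special gauge.} Order $\R(x)$ so that $x-1$ is infinitesimal,
and let $v=v_{\R,P}$. Then $v(x^3-1)>0$ and $v(x^3)=0$. Suppose that $w$ is a
$\s$-special $v$-gauge. For $t\in\{x,y\}$ we have $4w(t)=w(t^4)=v(t^3)+w(t)$.
Hence $w(x)=0$ and $w(y^{-1})=w(y^2)-v(y^3)=-w(y)$, so that
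$w(yay^{-1})\ge w(a)$ for all $a$. The element $z:=(x-1)(x-\omega)$ satisfies
\[
  \s(z)z=(x-1)(x^3-1)\qquad\text{and}\qquad z+yzy^{-1}+y^2zy^{-2}=3\omega.
\]
The first identity gives $w(z)>0$, and the second then gives $w(3\omega)>0$. But
$2w(3\omega)=v(9)=0$, a contradiction.

In fact $R_{\R,\CP}$ is not the ring of any $v$-gauge, by Lemma~\ref{trace}: it
contains $(x-1)/(x^3-1)$, whose trace $-18/(x^3-1)$ is not in $R_v$.
\end{ex}

A gap in a proof in \cite{AU20} is reported and treated in \cite{AU25}. The
example concerns the statement of \cite[Cor.~7.7]{AU20} itself, as quoted in
\cite{AU}, and so is independent of that treatment.

\section{Compatibility of positive cones and invariant gauges}\label{sec:comp}

We begin with a description of $\Sigma_P(A,\s)$, in the spirit of the theorem of
Procesi and Schacher on totally positive elements \cite{PS}.

\begin{lemma}\label{artin}
Let $t:A\to F$ be $F$-linear, with $t\circ\s=t$ and $t(\s(x)x)>_P0$ for all
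$x\neq0$. Then $\s$ is positive at $P$, and
\[
  \{a\in\Sym(A,\s)\mid t(\s(x)ax)\in P\text{ for all }x\}=\Sigma_P(A,\s)=\PSD_P.
\]
\end{lemma}

\begin{proof}
For the inner product $t(\s(x)y)$, the adjoint of $L_a$ is $L_{\s(a)}$. So
$q(a)$, the trace of $L_{\s(a)}L_a$, is positive for $a\ne0$.

The left-hand set clearly contains $\Sigma_P(A,\s)$. If $a$ belongs to it, then
$L_a$ is diagonalizable over $F_P$ with nonnegative eigenvalues. Thus $F[a]$ is a
product of fields, and in each factor $a$ is nonnegative at every ordering
extending $P$. By Artin--Schreier theory, $a=\sum_ip_ix_i^2$ with $p_i\in P$ and
$x_i\in F[a]\subseteq\Sym(A,\s)$. This proves the first equality. The second is
the case $t=\Tr$.
\end{proof}

From now on $(A,\s)$ is central, $v$ is any valuation on $F$, and $w$ is a
$\s$-invariant $v$-gauge. Then $A_0=R_w/I_w$ is a finite-dimensional semisimple
$F_v$-algebra \cite[Prop.~2.1]{TW10}. Let $\s_0$ be its induced involution and
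$\pi:R_w\to A_0$ the projection. In the rest of this section we also assume that
$\s$ is positive at $P$, and write $\CP=\PSD_P$. Every valuation compatible with
$P$ has the form $v_{k,P}$ \cite[Thm.~7.21]{Prestel}, so for such $v$ we have
$w=\frac12v\circ q$ by Theorem~\ref{main}.

\begin{prop}\label{residue}
Let $v$ be compatible with $P$, and let $Q$ be the induced ordering on $F_v$.
Then $\s_0$ is positive at $Q$, and $\pi(\CP\cap R_w)=\Sigma_Q(A_0,\s_0)$. This
is the smallest prepositive cone over $Q$ containing $1$. If $(A_0,\s_0)$ is
central, it is the only one, and is a positive cone.
\end{prop}

\begin{proof}
By Lemma~\ref{trace}, $\Tr$ induces a linear map $t:A_0\to F_v$. If $w(a)=0$,
then $t(\pi(\s(a)a))=\pi(q(a))>_Q0$. So Lemma~\ref{artin} applies to $t$. It
shows that $\s_0$ is positive at $Q$ and that
$\pi(\CP\cap R_w)\subseteq\Sigma_Q(A_0,\s_0)=\PSD_Q$. For the reverse inclusion,
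lift each term of a sum. The remaining statements follow from
Proposition~\ref{cone} and its proof.
\end{proof}

\begin{prop}[{cf.\ \cite[Prop.~6.7]{AU}}]
Each of the following holds if and only if $v$ is compatible with $P$, where
convexity refers to $\le_\CP$:
\begin{enumerate}
\item[\textup{(C0)}] $w(a+b)=\min\{w(a),w(b)\}$ for $a,b\in\CP$;
\item[\textup{(C1)}] $0\le_\CP a\le_\CP b$ implies $w(b)\le w(a)$;
\item[\textup{(C2)}] $R_w$ is convex in $A$;
\item[\textup{(C3)}] $I_w$ is convex in $A$;
\item[\textup{(C4)}] $I_w$ is convex in $R_w$;
\item[\textup{(C5)}] $\pi(\CP\cap R_w)$ is a prepositive cone;
\item[\textup{(C6)}] $a<_\CP1$ for $a\in\CP\cap I_w$;
\item[\textup{(C7)}] $1+a\in\CP$ for symmetric $a\in I_w$.
\end{enumerate}
\end{prop}

\begin{proof}
Restricted to $F$, each condition gives one of the classical characterizations
of compatibility, cf.\ \cite[\S2]{Lam}. Conversely, let $v$ be compatible with
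$P$. Then (C5) holds by Proposition~\ref{residue}. For $a,b\in\CP$, write
$b=\sum_ip_i\s(x_i)x_i$ by Lemma~\ref{artin}. Then
$T(a,b)=\sum_ip_i\Tr(x_ia\s(x_i))\in P$, so $q(a+b)\ge_Pq(a)$. This gives (C1),
from which (C0) and (C2)--(C4) are immediate. If $a\in I_w$ is symmetric, then
$1-a^2\in\CP$ by Theorem~\ref{main}(2), and so
$2(1+a)=(1+a)^2+(1-a^2)\in\CP$. This gives (C7), and (C6) follows on replacing
$a$ by $-a$.
\end{proof}

\begin{ex}\label{nonmax}
The cone $\pi(\CP\cap R_w)$ need not be maximal, contrary to
\cite[Thm.~6.11]{AU}. Let $F=\Q(\!(t)\!)$, with $t>_P0$ and the $t$-adic
valuation. Let $A=(2,t)_F$, and let $\s$ fix $i$ and $j$. Then $\s$ is positive
at $P$, and the orthogonal basis $1,i,j,ij$ has values $0,0,\frac12,\frac12$. So
$(A_0,\s_0)=(\Q(\sqrt2),\mathrm{id})$, and $\pi(\CP\cap R_w)$ is the set of sums
of squares. It is strictly contained in each of the two orderings of
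$\Q(\sqrt2)$, which are positive cones.
\end{ex}

\section{Baer--Krull type results}\label{sec:BK}

Let $A$ be simple, and let $\CQ$ be a positive cone on $(A_0,\s_0)$ over an
ordering $Q$ of $F_v$, with $1\in\CQ$. A \emph{lifting} of $Q$ is an ordering $P$
that is compatible with $v$ and induces $Q$. By the Baer--Krull theorem (see
\cite{Lam, Prestel}), liftings exist, and all are obtained from one of them by
multiplying its sign function by $\chi\circ v$, where $\chi$ runs through
$\mathrm{Hom}(\Gamma_v,\{\pm1\})$. A \emph{lifting} of $\CQ$ over $P$ is a
positive cone $\CP$ over $P$ with $\pi(\CP\cap R_w)=\CQ$.

If $\s$ is positive at a lifting $P$, then $\PSD_P$ is the only candidate for a
lifting of $\CQ$ over $P$ containing $1$. By Proposition~\ref{residue} its
residue cone lies in $\CQ$, with equality if $(A_0,\s_0)$ is central. Equality is
asserted in general in \cite[Thm.~8.2]{AU}, but fails in Example~\ref{nonmax}.

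\begin{lemma}\label{central}
If $\Gamma_w=\Gamma_v$, then $(A_0,\s_0)$ is central. If moreover $Z(A)=F$, then
$Z(A_0)=F_v$.
\end{lemma}

\begin{proof}
Here $A_0$ and $\gr_v(F)$ generate $\gr_w(A)$, so $Z(A_0)\subseteq Z(\gr_w(A))$.
In residue characteristic $0$ all gauges are tame \cite[Cor.~3.6]{TW10}. So each
element of $Z(A_0)$ has the form $\pi(z)$ with $z\in Z(A)$. If it is symmetric,
it equals $\pi(\frac12(z+\s(z)))\in F_v$.
\end{proof}

\begin{thm}\label{BK}
The following are equivalent:
\begin{enumerate}[$(1)$]
\item $\s$ is positive at every lifting of $Q$;
\item $\Gamma_w=\Gamma_v$ and $\s_0$ is positive at $Q$.
\end{enumerate}
In this case $\CQ$ has exactly one lifting containing $1$ over each lifting of
$Q$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: We have $w=\frac12v\circ q$, and $\s_0$ is positive at $Q$
by Proposition~\ref{residue}. For $a\ne0$, the element $q(a)$ is positive at all
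liftings. So $\chi(v(q(a)))=1$ for all $\chi$, i.e., $v(q(a))\in2\Gamma_v$. Thus
$w(a)\in\Gamma_v$.

$(2)\Rightarrow(1)$: Scale a splitting basis so that all its values are $0$. It
is then an $R_v$-basis of $R_w$ and reduces to an $F_v$-basis of $A_0$. Hence the
trace of $A$ reduces to that of $A_0$, and $\pi(q(a))>_Q0$ whenever $w(a)=0$.
Every nonzero element of $A$ is a scalar multiple of such an $a$, so $q$ is
positive definite at every lifting.

The last statement follows from Lemma~\ref{central} and
Propositions~\ref{cone} and~\ref{residue}.
\end{proof}

\begin{cor}[{cf.\ \cite[Thm.~8.9]{AU}}]
Let $\s$ be of the first kind. Then $\CQ$ has a lifting containing $1$ over every
lifting of $Q$ if and only if $\Gamma_w=\Gamma_v$.
\end{cor}

\begin{proof}
By Proposition~\ref{auto}, the first condition implies Theorem~\ref{BK}(1). By
Lemma~\ref{central} and Proposition~\ref{auto} applied to $A_0$, the second
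implies Theorem~\ref{BK}(2). In both cases the theorem gives the other condition.
\end{proof}

\begin{remark}
The corollary fails for involutions of the second kind. In
Example~\ref{counter}, order $\R(x)$ so that $x$ is infinitesimal. Let
$w(a):=(n,\mathrm{ord}_xf)\in\Z^2$, ordered lexicographically, where $fy^n$ is
the lowest term of $a$. This is a $\s$-invariant valuation on $A$. It is a gauge
for $v:=w|_F$, with splitting basis
$\{\omega^rx^iy^j\mid 0\le r\le1,\ 0\le i,j\le2\}$. We have $F_v=\R$ and
$A_0=\C$, and $\CP$ lifts $\CQ=\R_{\ge0}$. The automorphisms $x\mapsto\pm x$,
$y\mapsto\pm y$ carry $\CP$ to liftings of $\CQ$ over all four liftings of the
ordering of $\R$. Yet $\Gamma_w=\Z^2$ and $\Gamma_v=3\Z^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AU20} V.~Astier and T.~Unger, Positive cones on algebras with
involution, \emph{Adv. Math.} 361 (2020), 106954.

\bibitem{AU} V.~Astier and T.~Unger, Positive cones and gauges on algebras with
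involution, \emph{Int. Math. Res. Not.}, rnaa337; arXiv:1806.05489.

\bibitem{AU25} V.~Astier and T.~Unger, Signature maps from positive cones on
algebras with involution, arXiv:2505.22178.

\bibitem{Cimpric} J.~Cimpri\v c, Formally real involutions on central simple
algebras, arXiv:0807.5017.

\bibitem{FW} M.~A. Ferreira and A.~R. Wadsworth, Value functions and Dubrovin
valuation rings on simple algebras, arXiv:1307.5501.

\bibitem{Higman} D.~G. Higman, On orders in separable algebras, \emph{Canad. J.
Math.} 7 (1955), 509--515.

\bibitem{Holland} S.~S. Holland, $*$-valuations and ordered $*$-fields,
\emph{Trans. Amer. Math. Soc.} 262 (1980), 219--243.

\bibitem{BOI} M.-A. Knus, A.~Merkurjev, M.~Rost and J.-P. Tignol, \emph{The Book
of Involutions}, Amer. Math. Soc., 1998.

\bibitem{Lam} T.~Y. Lam, \emph{Orderings, Valuations and Quadratic Forms}, CBMS
Regional Conf. Ser. in Math. 52, Amer. Math. Soc., 1983.

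\bibitem{Merkurjev} A.~S. Merkurjev, On the norm residue symbol of degree 2,
\emph{Dokl. Akad. Nauk SSSR} 261 (1981), 542--547.

\bibitem{MW} P.~J. Morandi and A.~R. Wadsworth, Baer orderings with noninvariant
valuation rings, \emph{Israel J. Math.} 68 (1989), 241--255.

\bibitem{Prestel} A.~Prestel, \emph{Lectures on Formally Real Fields}, Lecture
Notes in Math. 1093, Springer, 1984.

\bibitem{PS} C.~Procesi and M.~Schacher, A non-commutative real Nullstellensatz
and Hilbert's 17th problem, \emph{Ann. of Math.} 104 (1976), 395--406.

\bibitem{Springer} T.~A. Springer, Quadratic forms over fields with a discrete
valuation I, \emph{Indag. Math.} 17 (1955), 352--362.

\bibitem{TW10} J.-P. Tignol and A.~R. Wadsworth, Value functions and associated
graded rings for semisimple algebras, \emph{Trans. Amer. Math. Soc.} 362 (2010),
687--726.

\bibitem{TW11} J.-P. Tignol and A.~R. Wadsworth, Valuations on algebras with
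involution, \emph{Math. Ann.} 351 (2011), 109--148.

\end{thebibliography}

\end{document}
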